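\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\DeclareMathOperator{\E}{E}
\newcommand{\diff}{\mathrm{d}}

\title{Monotonicity of the Marginal Propensity to Consume\\ in the Discount Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Quantitative models of household saving rely on the idea that, at equal wealth, a less patient household has a higher marginal propensity to consume. This paper proves that ranking, at every wealth level and horizon, in the buffer-stock model with constant relative risk aversion, arbitrary transitory income shocks, and log-concave (for example lognormal) shocks to permanent income and returns. Without log-concavity the ranking can be reversed, even for logarithmic utility.
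\end{abstract}

\section{Introduction}

Differences in patience are a leading explanation of why households spend very different fractions of a windfall. Following \cite{KrusellSmith1998}, heterogeneous discount factors have become a standard device for matching the distributions of wealth and of the marginal propensity to consume (MPC); see \cite{CSTW2017}, \cite{KaplanViolante2022}, and \cite{AguiarBilsBoar2025}. Two channels are thought to be at work. Impatient households hold less wealth, and they have a higher MPC at any given wealth. The first channel is well understood: saving rises with the discount factor \citep{AcemogluJensen2015}, and the MPC falls with wealth because consumption is concave \citep{CarrollKimball1996,MaStachurskiToda2020,Toda2021,Toda2026}. The second concerns a cross derivative of the consumption function, about which much less is known. \cite{MaToda2021} determine the MPC in the limit of infinite wealth, and \cite{CarrollHolmKimball2021} study the effect of adding a risk or a constraint while preferences are held fixed. At finite wealth and under income risk, the effect of patience on the MPC has to my knowledge been documented only numerically.

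Does impatience raise the MPC as a matter of theory, or only in the calibrations that have been tried? This paper answers the question for the permanent-transitory income model of \cite{Deaton1991} and \cite{Carroll1997}. I show that with constant relative risk aversion (CRRA), the MPC is decreasing in patience at every wealth level, provided that the logarithms of the permanent shock and the return have a log-concave distribution. Transitory shocks are unrestricted, the borrowing constraint may bind, and patience may follow a Markov chain. It follows that the MPC rises with age, and that along every history of shocks an impatient household spends a windfall faster than a patient one. Without permanent shocks, the result extends to a larger class of utility functions. It is nevertheless not a consequence of optimization and concavity alone: with logarithmic utility and a single two-point permanent shock, the more patient household can have the strictly higher MPC.

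\section{Main result}\label{sec:main}

An agent lives at dates $t=0,\dots,T$. Her patience is described by a Markov chain $(z_t)$ on $\{1,\dots,N\}$ with transition matrix $\Pi$, and she discounts utility between dates $t$ and $t+1$ by the factor $\beta_t(z_t)\ge 0$. Given cash on hand $M_0>0$ and permanent income $P_0=1$, she solves
\begin{subequations}\label{eq:problem}
\begin{align}
&\text{maximize} && \E_0\sum_{t=0}^T\Bigl(\prod_{j<t}\beta_j(z_j)\Bigr)u(C_t)\\
&\text{subject to} && M_{t+1}=R_{t+1}(M_t-C_t)+P_{t+1}\theta_{t+1},\\
&&& P_{t+1}=P_t\Psi_{t+1},\qquad 0<C_t\le M_t.
\end{align}
\end{subequations}
Here $R_t>0$ is the gross return, $\Psi_t>0$ is the permanent shock, and $\theta_t\ge0$ is the transitory shock. The random elements $(R_t,\Psi_t)$ and $\theta_t$, $t=1,\dots,T$, are mutually independent and independent of $(z_t)$. Their distributions may change with $t$. The utility function is three times continuously differentiable on $(0,\infty)$, with $u'>0$, $u''<0$, $u'''>0$, $u'(0)=\infty$, and $u'(\infty)=0$. Let $\tau=-u'/u''$ denote absolute risk tolerance.

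\begin{asmp}\label{asmp:utility}
One of the following holds.
\begin{enumerate}
\item[(a)] $u'(x)=x^{-\gamma}$ for some $\gamma>0$.
\item[(b)] $-u''/u'''$ is concave, $\Psi_t\equiv1$, and $\beta_t(z)\E R_{t+1}\le1$ for all $t,z$.
\end{enumerate}
\end{asmp}

\begin{asmp}\label{asmp:shocks}
The distribution of $(\log R_t,\log\Psi_t)$ is log-concave for each $t$.
\end{asmp}

\begin{asmp}\label{asmp:patience}
$\beta_t(z)$ is nondecreasing in $z$, and $\Pi$ is totally positive of order two: $\Pi(z,y)\Pi(\tilde z,\tilde y)\ge\Pi(z,\tilde y)\Pi(\tilde z,y)$ whenever $z<\tilde z$ and $y<\tilde y$.
\end{asmp}

Assumption \ref{asmp:shocks} allows degenerate distributions, so it covers a constant return as well as jointly lognormal shocks with any correlation. Assumption \ref{asmp:patience} says that a higher state means more patience, now and in the future. It holds when $\Pi$ is the identity, in which case $z$ is a permanent type, and for any two-state chain with nonnegative autocorrelation.

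Write $m=M_t/P_t$ and $C_t=P_tc_t(m,z_t)$. Let $X_t=R_t/\Psi_t$, and let $W_t=R_t\Psi_t^{-\gamma}$ in case (a) and $W_t=R_t$ in case (b). As is standard, the consumption functions $c_t$ and the marginal values $v_t=u'(c_t)$ are determined by $c_T(m,z)=m$ and the Euler equation
\begin{align}
u'(c_t(m,z))&=\max\bigl\{u'(m),\,J_t(m-c_t(m,z),z)\bigr\},\label{eq:euler}\\
J_t(s,z)&=\beta_t(z)\sum_{y=1}^N\Pi(z,y)\E\bigl[W_{t+1}v_{t+1}(X_{t+1}s+\theta_{t+1},y)\bigr],\label{eq:J}
\end{align}
where $J_t(0,z)$ is the limit as $s\downarrow0$. I assume throughout that $\E W_t<\infty$ and that the expectations in \eqref{eq:J} are finite for $s>0$, as they are under CRRA with lognormal $(R_t,\Psi_t)$. A prime on $c_t$, $J_t$, or a function derived from them denotes the right derivative in the first argument. Thus $c_t'(m,z)$ is the MPC.

The first lemma collects the known concavity results in the form needed below. Case (a) is due to \cite{CarrollKimball1996} and \cite{MaStachurskiToda2020}, and case (b) to \cite{Suen2011} and \cite{Toda2026}.

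\begin{lem}\label{lem:concave}
Under Assumption \ref{asmp:utility}, $\tau$ is nondecreasing. Each $c_t(\cdot,z)$ is well defined, positive, strictly increasing, and concave, and $m-c_t(m,z)$ is nondecreasing in $m$. If $t<T$ and $\beta_t(z)>0$, then for every $k\in(0,1]$ the function
\begin{equation}
g_k(s)=(u')^{-1}\bigl(kJ_t(s,z)\bigr)\label{eq:g}
\end{equation}
is strictly increasing and concave on $(0,\infty)$. With $g=g_1$ and $g(0)=\lim_{s\downarrow0}g(s)$,
\begin{equation}
c_t(m,z)=\max\{x\in[0,m]:x\le g(m-x)\}.\label{eq:max}
\end{equation}
\end{lem}

Fix $t$ and $z$ with $\beta_t(z)>0$ and drop them from the notation. Let $\sigma=-J/J'$ be the risk tolerance of the value of saving. Differentiating \eqref{eq:g} shows that
\begin{equation}
\sigma(s)=\frac{\tau(g_k(s))}{g_k'(s)}>0\qquad\text{for every }k\in(0,1].\label{eq:sigma}
\end{equation}
If $m<g(0)$, the agent is constrained and $c'(m)=1$. If $m>g(0)$, she saves $s=m-c(m)>0$, where $m=s+g(s)$, so $c'(m)=g'(s)/(1+g'(s))$. The risk tolerance of her value function is therefore
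\begin{equation}
-\frac{v(m)}{v'(m)}=\frac{\tau(c(m))}{c'(m)}=
\begin{cases}
\tau(m)&\text{if }m<g(0),\\
\tau(c(m))+\sigma(s)&\text{if }m>g(0).
\end{cases}\label{eq:tolerance}
\end{equation}
If $\beta_t(z)=0$, then $c(m)=m$, and the first line applies with the convention $g\equiv\infty$.

A more patient agent consumes less and saves more, which lowers the first term of $\tau(c)+\sigma(s)$ and raises the second. The next lemma shows that the second effect dominates.

\begin{lem}\label{lem:shift}
Suppose that Assumption \ref{asmp:utility} holds and $s=m-c(m)>0$. Then
\begin{equation*}
\tau(m-a)+\sigma(a)\le\tau(c(m))+\sigma(s)\qquad\text{for all }a\in(0,s].
\end{equation*}
\end{lem}

The ranking of MPCs does not lend itself to backward induction, so I work with a stronger one. For positive functions $f,\tilde f$ on $(0,\infty)$, write $f\preceq\tilde f$ if $f\le\tilde f$ and $\tilde f/f$ is nondecreasing. For marginal values, this says that the second agent values wealth more and is less risk averse. The last lemma shows that this order survives the expectation in \eqref{eq:J}.

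\begin{lem}\label{lem:expectation}
Suppose that Assumptions \ref{asmp:utility}--\ref{asmp:patience} hold and $v_{t+1}(\cdot,y)\preceq v_{t+1}(\cdot,\tilde y)$ for all $y<\tilde y$. If $z<\tilde z$ and $\beta_t(z)>0$, then $J_t(\cdot,z)\preceq J_t(\cdot,\tilde z)$.
\end{lem}

The main result is the following.

\begin{thm}\label{thm:main}
Suppose that Assumptions \ref{asmp:utility}--\ref{asmp:patience} hold, and let $z<\tilde z$. Then $v_t(\cdot,z)\preceq v_t(\cdot,\tilde z)$ for every $t$, and for every $m>0$,
\begin{equation}
\frac{c_t'(m,z)}{c_t'(m,\tilde z)}\ge\frac{\tau(c_t(m,z))}{\tau(c_t(m,\tilde z))}\ge1.\label{eq:main}
\end{equation}
In particular, the MPC is nonincreasing in patience at every wealth level. Under CRRA, the MPC in state $z$ is strictly higher if $\beta_t(z)<\beta_t(\tilde z)$ and $c_t(m,\tilde z)<m$.
\end{thm}

\begin{proof}
The order $\preceq$ holds at date $T$, where $v_T(\cdot,z)=u'$ for all $z$. Suppose that it holds at date $t+1$ for all pairs of states. Drop the index $t$, and mark the objects belonging to state $\tilde z$ with a tilde.

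If $\beta_t(z)>0$, Lemma \ref{lem:expectation} gives $J\preceq\tilde J$. Since $J\le\tilde J$, we have $g\ge\tilde g$, and so $c\ge\tilde c$ by \eqref{eq:max}. Since $\tilde J/J$ is nondecreasing, we have $\sigma\le\tilde\sigma$. If $\beta_t(z)=0$, then $c(m)=m\ge\tilde c(m)$. In either case $v\le\tilde v$.

Take $m\notin\{g(0),\tilde g(0)\}$, and let $s=m-c(m)$ and $\tilde s=m-\tilde c(m)$, so that $0\le s\le\tilde s$. I claim that
\begin{equation}
\frac{\tau(c(m))}{c'(m)}\le\frac{\tau(\tilde c(m))}{\tilde c'(m)}.\label{eq:claim}
\end{equation}
There are three cases, in each of which both sides are given by \eqref{eq:tolerance}.

If $\tilde s=0$, both sides equal $\tau(m)$.

If $s=0<\tilde s$, apply Lemma \ref{lem:shift} in state $\tilde z$. Since $\tilde\sigma>0$, it gives $\tau(m-a)\le\tau(\tilde c(m))+\tilde\sigma(\tilde s)$ for all $a\in(0,\tilde s]$. Letting $a\downarrow0$ yields \eqref{eq:claim}.

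If $s>0$, then $\beta_t(z)>0$. Using $\sigma\le\tilde\sigma$ and then Lemma \ref{lem:shift} in state $\tilde z$ with $a=s$, we obtain
\begin{equation*}
\tau(c(m))+\sigma(s)\le\tau(m-s)+\tilde\sigma(s)\le\tau(\tilde c(m))+\tilde\sigma(\tilde s),
\end{equation*}
which is again \eqref{eq:claim}.

The function $\log\tilde v-\log v$ is locally Lipschitz, with right derivative
\begin{equation}
\frac{c'(m)}{\tau(c(m))}-\frac{\tilde c'(m)}{\tau(\tilde c(m))}.\label{eq:derivative}
\end{equation}
By \eqref{eq:claim}, this derivative is nonnegative except possibly at two points. Hence $\tilde v/v$ is nondecreasing, which completes the induction. It also follows that \eqref{eq:derivative} is nonnegative at every $m$, which is the first inequality in \eqref{eq:main}. The second holds because $c\ge\tilde c$ and $\tau$ is nondecreasing.

Finally, suppose that $\beta_t(z)<\beta_t(\tilde z)$ and $\tilde s>0$. The last step of the proof of Lemma \ref{lem:expectation} then gives $J<\tilde J$, so $g>\tilde g$. If $c(m)=\tilde c(m)$, then $s=\tilde s>0$ and $c(m)=g(s)>\tilde g(s)=\tilde c(m)$, a contradiction. Thus $c(m)>\tilde c(m)$. Under CRRA, $\tau(x)=x/\gamma$, so the second inequality in \eqref{eq:main} is strict.
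\end{proof}

Because discount factors are allowed to vanish, a shorter life is a special case of impatience.

\begin{cor}\label{cor:horizon}
Consider two agents with the same utility function and shock distributions, horizons $T\le\tilde T$, and deterministic discount factors $\beta_t\le\tilde\beta_t$ for $t<T$. If Assumptions \ref{asmp:utility} and \ref{asmp:shocks} hold for both, then $c_t'(m)\ge\tilde c_t'(m)$ for all $t\le T$ and $m>0$. In particular, if the discount factor and the shock distributions are constant over time, the MPC at any given $m$ is nondecreasing in age.
\end{cor}

\begin{proof}
Set $\beta_t=0$ for $T\le t<\tilde T$, and apply Theorem \ref{thm:main} with $N=2$ and $\Pi$ equal to the identity. For the last claim, note that the date $t+1$ consumption function with horizon $T$ equals the date $t$ consumption function with horizon $T-1$.
\end{proof}

The next corollary combines the two channels mentioned in the introduction. It ranks the cumulative spending responses, or cumulated intertemporal MPCs in the terminology of \cite{AuclertRognlieStraub2024}, history by history.

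\begin{cor}\label{cor:paths}
Suppose that Assumptions \ref{asmp:utility}--\ref{asmp:patience} hold. Let two agents receive the same shocks $(R_t,\Psi_t,\theta_t)$, with $m_0\le\tilde m_0$ and $z_t\le\tilde z_t$ for all $t$. Then at every date, $m_t\le\tilde m_t$ and $c_t'(m_t,z_t)\ge c_t'(\tilde m_t,\tilde z_t)$. Moreover, the fraction of a marginal date $0$ windfall that has been spent by date $t$, in present value, is at least as large for the first agent as for the second.
\end{cor}

\begin{proof}
If $m_t\le\tilde m_t$, then Lemma \ref{lem:concave} and Theorem \ref{thm:main} give
\begin{equation*}
m_t-c_t(m_t,z_t)\le\tilde m_t-c_t(\tilde m_t,z_t)\le\tilde m_t-c_t(\tilde m_t,\tilde z_t),
\end{equation*}
so $m_{t+1}\le\tilde m_{t+1}$. By concavity and \eqref{eq:main}, $c_t'(m_t,z_t)\ge c_t'(\tilde m_t,z_t)\ge c_t'(\tilde m_t,\tilde z_t)$. The last claim follows because, by the chain rule for right derivatives,
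\begin{equation*}
\sum_{j=0}^t\frac{1}{R_1\cdots R_j}\frac{\partial C_j}{\partial M_0}=1-\prod_{j=0}^t\bigl(1-c_j'(m_j,z_j)\bigr).\qedhere
\end{equation*}
\end{proof}

It may seem that so intuitive a conclusion should not depend on the shape of the shock distribution or of the utility function. The following proposition shows that neither Assumption \ref{asmp:shocks} nor Assumption \ref{asmp:utility} can be dropped.

\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item[(i)] There is a problem with logarithmic utility, $R_t\equiv1$, and a single two-point permanent shock in which, at some wealth level, an agent with $\beta=0.999$ has a strictly higher MPC than an otherwise identical agent with $\beta=0.99$.
\item[(ii)] Suppose that $\tau'(x_1)>2\tau'(x_0)$ for some $x_0,x_1>0$. Then there is a deterministic problem in which raising one of the discount factors strictly raises the date $0$ MPC at some wealth level.
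\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\theta_1=1$, and let $\theta_t=2$ and $\Psi_t=1$ for $t\ge2$. Let $\Psi_1=\varepsilon$ with probability $\pi=10^{-5}$ and $\Psi_1=1$ otherwise. Suppose that the agent saves $s\in[0.01,1]$ at date $0$.

If $\Psi_1=1$, she has $1+s\le2$ at date $1$ and earns $2$ at each later date. Consuming all cash on hand at every date then satisfies \eqref{eq:euler}. If $\Psi_1=\varepsilon$, her lifetime resources are $s+H$, where $H=(2T-1)\varepsilon$. Her unconstrained optimum is $C_t=\beta^{t-1}(s+H)/K$, where $K=\sum_{j=0}^{T-1}\beta^j$. For small $\varepsilon$, this plan has $C_t>2\varepsilon$ at every date $t\ge1$, so it runs wealth down to zero at $T$ without ever borrowing. Therefore
\begin{equation*}
\frac{1}{g(s)}=J_0(s)=\beta\Bigl(\frac{1-\pi}{1+s}+\frac{\pi K}{s+H}\Bigr),\qquad
g'(s)=\beta g(s)^2\Bigl(\frac{1-\pi}{(1+s)^2}+\frac{\pi K}{(s+H)^2}\Bigr).
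\end{equation*}
Letting $\varepsilon\to0$ and then $T\to\infty$ gives $H=0$ and $K=1/(1-\beta)$, and the following values.
\begin{equation*}
\begin{array}{ccccccc}
\beta&\pi K&s&g(s)&m=s+g(s)&g'(s)&\text{MPC}=g'/(1+g')\\\hline
0.99&0.001&0.05&1.0388&1.0888&1.3963&0.5827\\
0.999&0.01&0.10&0.9920&1.0920&1.7955&0.6423
\end{array}
\end{equation*}
The second row has both the higher wealth and the higher MPC. By continuity, the same is true for some finite $T$ and some $\varepsilon>0$. Lemma \ref{lem:concave} does not use Assumption \ref{asmp:shocks}, so consumption is concave. Hence at the wealth level of the first row, the MPC of the more patient agent is at least as high as in the second row.

(ii) Let $R_t=\Psi_t=1$, $\theta_t=0$, and $T=n+1$. Set $\beta_0=u'(x_0)/u'(x_1)$, $\beta_n=1/\beta_0$, and $\beta_t=1$ otherwise. At wealth $m=2x_0+nx_1$, the Euler equations show that the agent consumes $x_0$ at the first and last dates and $x_1$ in between. Differentiating the Euler equations and the budget constraint with respect to $m$, we find that for any discount factors,
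\begin{equation}
\frac{1}{c_0'(m)}=\frac{\sum_{t=0}^T\tau(C_t)}{\tau(C_0)}.\label{eq:deterministic}
\end{equation}
Now raise $\beta_n$ marginally at fixed $m$, so that $\log u'(C_0)$ rises by some $\diff\ell>0$. Write $\tau_i=\tau(x_i)$ and $\tau_i'=\tau'(x_i)$. Then $\diff C_0=-\tau_0\,\diff\ell$, $\diff C_t=-\tau_1\,\diff\ell$ for $1\le t\le n$, and $\diff C_T=(\tau_0+n\tau_1)\,\diff\ell$. The right-hand side of \eqref{eq:deterministic} changes by
\begin{equation*}
\bigl[2\tau_0\tau_0'+n\tau_1(2\tau_0'-\tau_1')\bigr]\frac{\diff\ell}{\tau_0},
\end{equation*}
which is negative for large $n$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem \ref{thm:main} is stated for a finite horizon, but concavity and the order $\preceq$ are preserved under pointwise limits, and \eqref{eq:main} follows from these two properties alone. Hence \eqref{eq:main} and Corollary \ref{cor:paths} also hold in the infinite-horizon problem whenever its consumption function is the positive limit of the finite-horizon ones, which is how it is usually constructed. In an economy with permanent discount-factor types and lognormal permanent shocks, such as that of \cite{CSTW2017}, Corollary \ref{cor:paths} then ranks the types. Starting from equal wealth, a less patient type has the higher average MPC at every date, whether or not the average is weighted by permanent income.

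The reversal in Proposition \ref{prop:sharp}(i) has a simple explanation. A very patient agent attaches a high marginal value to wealth after a permanent loss of income, because she would spread that wealth over a long time. Her saving is therefore governed by the bad state, in which marginal value falls quickly with wealth, and so she saves little out of an additional dollar. In terms of \eqref{eq:J}, a higher $s$ moves the marginal-utility weight toward the good state, where she is constrained and patience is irrelevant. Log-concavity rules this out. It ensures that under the marginal-utility weights, higher saving always leads to a stochastically higher ratio of wealth to permanent income.

The restrictions on utility in Assumption \ref{asmp:utility} are the ones that guarantee concave consumption. Concavity enters twice: it makes marginal values log-convex in Lemma \ref{lem:expectation}, and its validity for all lower discount factors drives Lemma \ref{lem:shift}. For concavity itself these restrictions cannot be relaxed, as \cite{Toda2021} shows for case (a) and \cite{Toda2026} for case (b). Proposition \ref{prop:sharp}(ii) shows that decreasing absolute risk aversion is not enough for the ranking of MPCs either. An example is $u'(x)=\log(1+1/x)$, which \cite{Toda2026} uses to illustrate nonconcavity. Here $-u''/u'''$ is concave, but $\tau'(x)$ tends to $\infty$ as $x\to0$ and to $1$ as $x\to\infty$. Thus the bound $\beta_t(z)\E R_{t+1}\le1$ in case (b) is needed.

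Theorem \ref{thm:main} also says that more patient and longer-lived agents have less risk averse value functions. The effect of the horizon on risk taking is studied by \cite{GollierZeckhauser2002}, whose benchmark is complete markets, and by \cite{Gollier2002}, who considers liquidity constraints. Here the comparison holds under uninsurable permanent and transitory risk together with a borrowing constraint. It concerns a one-time gamble, since the portfolio is not a choice variable in \eqref{eq:problem}.

Finally, the theorem does not cover income that is persistent but mean reverting. The shock in Proposition \ref{prop:sharp}(i) selects one of two absorbing income states, so stochastic monotonicity of the income process does not suffice. I do not know whether the ranking holds when log income is a Gaussian autoregression with coefficient strictly between zero and one.

\appendix

\section{Proof of lemmas}

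\begin{proof}[Proof of Lemma \ref{lem:concave}]
The argument for concavity is that of \citet[Section 3.16]{HLP1952}, in the form used by \cite{Toda2021,Toda2026}. I include it because the conclusion is needed for every $k\in(0,1]$. Let $\psi=-u''/u'''$, and define $\Phi:(0,\infty)\to(0,\infty)$ by $\Phi(u'(x))=u''(x)^2/u'''(x)$.

In case (a), $\tau(x)=x/\gamma$ and $\Phi(y)=\gamma y/(\gamma+1)$. In case (b), $\psi$ is positive and concave on $(0,\infty)$, hence nondecreasing. Since $(\log(-u''))'=-1/\psi$, we have $-u''(x+h)\ge-u''(x)e^{-h/\psi(x)}$ for $h\ge0$. Integrating over $h$ gives $\tau\ge\psi$, so $\tau'=\tau/\psi-1\ge0$. Moreover, $\Phi(u'(x))=-u''(x)\psi(x)$, so $\Phi$ is locally Lipschitz with $\Phi'(u'(x))=1-\psi'(x)$ almost everywhere. Because $u'$ is decreasing and $\psi$ is concave, $\Phi$ is concave.

Let $\mu$ be a finite nonzero measure, with total mass $p\le1$ in case (b). Then for every positive $\mu$-integrable function $y$,
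\begin{equation}
\int\Phi(y)\,\diff\mu\le\Phi\Bigl(\int y\,\diff\mu\Bigr).\label{eq:jensen}
\end{equation}
In case (a) this is an equality. In case (b) it follows from Jensen's inequality and $p\Phi(y)\le\Phi(py)$.

I claim that $A(x)=(u')^{-1}(\int u'(x)\,\diff\mu)$ is concave on the set of positive functions $x$ for which the integral is finite. Take $x_0,x_1$ in this set, and put $h=x_1-x_0$, $x=x_0+\lambda h$, and $G(\lambda)=A(x)$ for $\lambda\in[0,1]$. By restricting $\mu$ to the set where $x_0,x_1\in[1/n,n]$ and using monotone convergence, we may assume that $x_0$ and $x_1$ are bounded away from $0$ and $\infty$. Differentiating $u'(G)=\int u'(x)\,\diff\mu$ twice yields
\begin{equation*}
u''(G)G'=\int u''(x)h\,\diff\mu,\qquad u'''(G)(G')^2+u''(G)G''=\int u'''(x)h^2\,\diff\mu.
\end{equation*}
By the Cauchy--Schwarz inequality and \eqref{eq:jensen},
\begin{equation*}
\bigl(u''(G)G'\bigr)^2\le\int\Phi(u'(x))\,\diff\mu\int u'''(x)h^2\,\diff\mu\le\frac{u''(G)^2}{u'''(G)}\int u'''(x)h^2\,\diff\mu.
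\end{equation*}
Hence $u''(G)G''\ge0$, so $G''\le0$, which proves the claim.

Now argue by backward induction. The assertions about $c_t$ are trivial if $t=T$ or $\beta_t(z)=0$. Otherwise, let $\mu$ be the distribution of next period's shocks and state $y$, multiplied by $k\beta_t(z)W_{t+1}$. In case (b) its mass is at most one. By \eqref{eq:J},
\begin{equation*}
g_k(s)=A\bigl(c_{t+1}(X_{t+1}s+\theta_{t+1},y)\bigr).
\end{equation*}
The argument of $A$ is strictly increasing and concave in $s$, and $A$ is increasing and concave. Thus $g_k$ is strictly increasing and concave.

Equation \eqref{eq:euler} reads $c=\min\{m,g(m-c)\}$. The function $x\mapsto x-g(m-x)$ is continuous and strictly increasing on $[0,m]$ and negative at $0$. Hence the equation has a unique solution, which is positive and given by \eqref{eq:max}. The set $\{(m,x):0\le x\le m,\ x\le g(m-x)\}$ is convex, so $c$ is concave. Finally, $c(m)=m$ for $m\le g(0)$, and $c(s+g(s))=g(s)$ for $s>0$. Therefore $c$ is strictly increasing and $m-c(m)$ is nondecreasing.
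\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
Let $0<r<r'$ and $k\in(0,1]$. Since $0<g_k'(r')\le g_k'(r)$, equation \eqref{eq:sigma} gives
\begin{equation*}
\sigma(r')-\sigma(r)\ge\frac{\tau(g_k(r'))-\tau(g_k(r))}{g_k'(r)}\ge0.
\end{equation*}
Thus $\sigma$ is nondecreasing, and hence differentiable almost everywhere. At any point $r$ of differentiability, dividing by $r'-r$ and letting $r'\downarrow r$ yields $\sigma'(r)\ge\tau'(g_k(r))$. As $k$ ranges over $(0,1]$, the value $g_k(r)$ ranges over $[g(r),\infty)$, because $u'(\infty)=0$. Therefore
\begin{equation}
\sigma'(r)\ge\tau'(x)\qquad\text{for all }x\ge g(r).\label{eq:slope}
\end{equation}
For $r\le s$ we have $m-r\ge m-s=g(s)\ge g(r)$, so \eqref{eq:slope} applies with $x=m-r$. Since $\sigma$ is nondecreasing,
\begin{equation*}
\sigma(s)-\sigma(a)\ge\int_a^s\sigma'(r)\,\diff r\ge\int_a^s\tau'(m-r)\,\diff r=\tau(m-a)-\tau(c(m)).\qedhere
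\end{equation*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:expectation}]
The proof makes repeated use of a basic inequality from the theory of total positivity \citep{Karlin1968,Athey2002}. Let $h\ge0$ be nondecreasing on a subset of the real line, and let $K_1,K_2\ge0$ satisfy $K_1(x)K_2(x')\ge K_1(x')K_2(x)$ for $x<x'$. Then for any $\sigma$-finite measure under which the integrals are finite and the denominators positive,
\begin{equation}
\frac{\int hK_1}{\int K_1}\le\frac{\int hK_2}{\int K_2}.\label{eq:TP}
\end{equation}
Indeed, $\int hK_2\int K_1-\int hK_1\int K_2$ is the integral over $x<x'$ of the nonnegative function $(h(x')-h(x))(K_1(x)K_2(x')-K_1(x')K_2(x))$. Below I drop the index $t+1$ and take the three expectations in \eqref{eq:J} one at a time.

\emph{Step 1: the transitory shock.} This step is the argument by which \cite{KRW1981} and \cite{Nachman1982} preserve comparative risk aversion under a background risk. Fix $y<\tilde y$, and write $v=v(\cdot,y)$ and $\tilde v=v(\cdot,\tilde y)$. Let $\phi(w)=\E v(w+\theta)\le v(w)$, and define $\tilde\phi$ in the same way. Clearly $\phi\le\tilde\phi$.

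Because $\tau$ is nondecreasing, $\log u'$ is decreasing and convex. Because consumption is concave, $\log v$ is therefore convex. Hence for $w<w'$, the ratio $v(w'+\theta)/v(w+\theta)$ is nondecreasing in $\theta$. Apply \eqref{eq:TP} to the distribution of $\theta$, with $K_1(\theta)=v(w+\theta)$, $K_2(\theta)=v(w'+\theta)$, and $h(\theta)=(\tilde v/v)(w+\theta)$. Since $h(\theta)\le(\tilde v/v)(w'+\theta)$, we obtain
\begin{equation*}
\frac{\tilde\phi(w)}{\phi(w)}\le\frac{\E[h(\theta)v(w'+\theta)]}{\E v(w'+\theta)}\le\frac{\tilde\phi(w')}{\phi(w')}.
\end{equation*}
Thus $\phi\preceq\tilde\phi$.

\emph{Step 2: the return and the permanent shock.} Let $F(s,y)=\E[Wv(Xs+\theta,y)]$. By independence, $F(s,y)=\E[W\phi(Xs)]$ and $F(s,\tilde y)=\E[W\tilde\phi(Xs)]$, so $F(\cdot,y)\le F(\cdot,\tilde y)$.

Consider the finite measure $\nu(B)=\E[W\mathbf{1}\{\log X\in B\}]$ on the real line. Both $\log W$ and $\log X$ are linear in $(\log R,\log\Psi)$. Log-concavity of a measure is preserved under multiplication by the exponential of a linear function and under linear maps, and a log-concave measure on the line is either a point mass or has a log-concave density \citep{Prekopa1973,Borell1975}. By Assumption \ref{asmp:shocks}, these are the two possibilities for $\nu$.

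If $\nu$ is a point mass, then $F(\cdot,y)\preceq F(\cdot,\tilde y)$ by Step 1. If $\nu$ has a log-concave density $f$, then
\begin{equation*}
F(s,y)=\int\phi(e^x)f(x-\log s)\,\diff x,
\end{equation*}
and similarly for $\tilde y$. For $s<s'$, let $K_1(x)=\phi(e^x)f(x-\log s)$ and $K_2(x)=\phi(e^x)f(x-\log s')$. These satisfy the hypothesis of \eqref{eq:TP} because $f$ is log-concave. Taking $h(x)=(\tilde\phi/\phi)(e^x)$ gives $F(s,\tilde y)/F(s,y)\le F(s',\tilde y)/F(s',y)$. Thus $F(\cdot,y)\preceq F(\cdot,\tilde y)$ in this case too.

\emph{Step 3: the patience state.} We have $J_t(s,z)=\beta_t(z)\sum_y\Pi(z,y)F(s,y)$. Fix $s<s'$. By Step 2, $h(y)=F(s',y)/F(s,y)$ is nondecreasing in $y$. By Assumption \ref{asmp:patience}, \eqref{eq:TP} applies to the counting measure with $K_1(y)=\Pi(z,y)F(s,y)$ and $K_2(y)=\Pi(\tilde z,y)F(s,y)$. It gives
\begin{equation*}
\frac{J_t(s',z)}{J_t(s,z)}\le\frac{J_t(s',\tilde z)}{J_t(s,\tilde z)},
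\end{equation*}
so $J_t(\cdot,\tilde z)/J_t(\cdot,z)$ is nondecreasing. Finally, \eqref{eq:TP} with $K_1=\Pi(z,\cdot)$, $K_2=\Pi(\tilde z,\cdot)$, and $h=F(s,\cdot)$ gives
\begin{equation*}
\sum_y\Pi(z,y)F(s,y)\le\sum_y\Pi(\tilde z,y)F(s,y).
\end{equation*}
Hence $J_t(s,z)\le J_t(s,\tilde z)$, with strict inequality if $\beta_t(z)<\beta_t(\tilde z)$.
\end{proof}

\end{document}
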